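\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\te}{\widetilde{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Simple modules and crystal graphs for affine Hecke algebras of type $C$ at roots of unity}
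\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the simple modules of the affine Hecke algebra of type $C_n$ with three parameters $q,q_0,q_1$, when $q$ is a root of unity of any order $e\geq 2$ and $q_0q_1^{\pm1}$ are not powers of $q$. They are labelled by two $e$-regular partitions and a symmetric multisegment subject to an aperiodicity condition. This extends Kato's exotic Deligne--Langlands classification to roots of unity. It covers in particular the equal parameter algebras at all roots of unity of odd order. We also make explicit the symmetric crystals of Enomoto and Kashiwara in type $A_{e-1}^{(1)}$, for every dominant weight. Our main tool is a decomposition of the Lagrangian variety attached to the exotic nilpotent cone.
\end{abstract}

\section{Introduction}

Let $\cH_n=\cH_n(q;q_0,q_1)$ be the affine Hecke algebra of type $C_n$ over $\C$. Its Hecke parameters are $q$ on the inner nodes of the affine Dynkin diagram, and $-q_0q_1$, $-q_0q_1^{-1}$ on the two end nodes. The choice $q_1=-q_0$ gives the extended affine Hecke algebra of type $B_n$. For equal parameters which are not roots of unity, the simple modules were classified by Kazhdan and Lusztig \cite{KL}. By a theorem of Xi \cite{Xi}, this classification persists as long as $q$ is not a root of the Poincar\'e polynomial. For unequal parameters, Kato \cite{Kat} parametrized the simple modules by orbits in the exotic nilpotent cone. He needs two assumptions: $q_0q_1^{\pm1}$ must avoid certain powers of $q$, and $q$ must not be a root of unity of small order.

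Our aim is to remove the second assumption. At a root of unity some orbits no longer carry a simple module, and one has to find labels for those that remain. In type $A$ this problem is solved by the aperiodic multisegments \cite{Lu2,Ari}, and the branching rule is a signature rule due to Leclerc, Thibon and Vasserot \cite{LTV}. We obtain counterparts of both results in type $C$.

\noindent Let us state the answer. From now on $q$ has finite order $e\geq2$, and $\Gamma\subset\C^\times$ is the group it generates. We call the parameters \emph{separated} when
\begin{equation}
q_0q_1\notin\Gamma\quad\text{and}\quad q_0q_1^{-1}\notin\Gamma. \label{sep}
\end{equation}
This holds whenever $e$ is odd and the three Hecke parameters are powers of $q$. A segment is a geometric progression of ratio $q$ in $\C^\times$. Inverting its terms defines a duality $\n\mapsto\n^\vee$ on multisegments. We say that $\m$ is \emph{admissible} if it can be written $\m=\n+\n^\vee$, and $\n$ is aperiodic in every such expression. We prove in Theorem \ref{main} that, for separated parameters, the simple $\cH_n$-modules are in canonical bijection with the triples
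\[
(\lambda^{(0)},\lambda^{(1)},\m),\qquad |\lambda^{(0)}|+|\lambda^{(1)}|+\tfrac12|\m|=n,
\]
formed by two $e$-regular partitions and an admissible multisegment. There is no restriction on $n$, on $e$ or on the central character.

Several earlier works deal with roots of unity outside type $A$. Grojnowski \cite{Gr} announced, for equal parameters, a geometric criterion selecting the Kazhdan--Lusztig parameters which survive. Enomoto and Kashiwara \cite{EK1} introduced the symmetric crystals $B_\theta(\Lambda)$, and conjectured that they govern the modules in which the Bernstein generators have no eigenvalue in $\pm\Gamma$; see also \cite{Mi}. After a geometric construction of $B_\theta(0)$ by Enomoto \cite{En}, the conjecture was proved by Varagnolo and Vasserot \cite{VV}. These crystals are defined abstractly. They were described by multisegments in \cite{EK2} for $\mathfrak{gl}_\infty$ and $\Lambda=0$, a case where $q$ has infinite order. In Theorem \ref{crystal} we describe them in type $A^{(1)}_{e-1}$ for all $\Lambda$. Finally, when $q_0$ and $q_1$ do not occur in the central character, our varieties come from cyclically graded Lie algebras. The character sheaves with nilpotent support on these were studied by Xue \cite{Xue}, and this special case of our results is closely related to her work.

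\noindent The principle that the relevant orbits are those with nilpotent conormal vectors goes back to Lusztig \cite{Lu1,Lu2}. Our operators on irreducible components follow \cite{Lu1} and \cite{KSa}, and the way we split off the partitions is modelled on Nakajima's tensor product varieties \cite{Na}. The eigenvalues $\pm1$ cause a difficulty which is absent from these works: the corresponding operators are not injective. We overcome it by computing a norm in the Hall module of \cite{En,Yo}.

\noindent Our results are less complete when (\ref{sep}) fails. We then obtain explicit labels and the branching rule only for eigenvalues outside $\pm\Gamma$, and the set of labels is defined recursively, as for Kleshchev multipartitions (Corollary \ref{branching}).

\bigskip

Section 2 recalls Kato's realization of $\cH_n$. In Section 3 we introduce a Lagrangian variety and operators on its components. These components are labelled in Section 4, where the operators are also computed. Section 5 contains the classification, and Section 6 the description of the symmetric crystals.

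\section{Affine Hecke algebras of type $C$}

We first translate the classification problem into a question on perverse sheaves.

\subsection{Background on $\cH_n$}

The algebra $\cH_n$ is generated by $T_1,\dots,T_n$ and $\C[X_1^{\pm1},\dots,X_n^{\pm1}]$. The $T_j$ satisfy the braid relations of type $C_n$. For $j<n$ and any Laurent polynomial $f$, one has
\begin{gather*}
(T_j+1)(T_j-q)=0,\qquad T_jf-s_j(f)T_j=(1-q)\frac{f-s_j(f)}{X_jX_{j+1}^{-1}-1},\\
(T_n+1)(T_n+q_0q_1)=0,\\
T_nf-s_n(f)T_n=\bigl(1+q_0q_1-(q_0+q_1)X_n\bigr)\frac{f-s_n(f)}{X_n^2-1},
\end{gather*}
where $s_j$ exchanges $X_j,X_{j+1}$ and $s_n$ inverts $X_n$. The character $\ch L$ of a finite dimensional module records the dimensions of its generalized weight spaces $L_\nu$, $\nu\in(\C^\times)^n$. If $L$ is simple, the multiset $\{\nu_1^{\pm1},\dots,\nu_n^{\pm1}\}$ is the same for all its weights and is called its central character. The generalized $i$-eigenspace of $X_1$ on $L$ is an $\cH_{n-1}$-module, which we denote by $\Res_iL$.

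We encode a central character by a graded symplectic space $V=\bigoplus_{i\in\C^\times}V_i$ of dimension $2n$, with $\langle V_i,V_j\rangle=0$ unless $ij=1$. Its group $G=G(V)$ of graded isometries is connected. An endomorphism has degree $c$ if it sends each $V_i$ into $V_{ci}$. Set
\[
\cE(V)=\{(x,a_0,a_1)\mid x\text{ self-adjoint of degree }q,\ a_r\in V_{q_r}\},
\]
and let $\mathcal{N}(V)$ be the subset where $x$ is nilpotent. We write $\kappa_i$ for the number of $r\in\{0,1\}$ with $q_r=i$.

For $i\in\C^\times$, consider the pairs formed by a point of $\cE(V)$ and a line $K\subset V_i$ which is killed by $x$ and orthogonal to $a_0,a_1$. Their variety maps properly to $\cE(V)$, and smoothly to the stack $\cE(V')/G(V')$, where $V'\simeq K^\perp/K$. Inverse image followed by direct image defines a functor $\sF_i$ from equivariant semisimple complexes on $\cE(V')$ to those on $\cE(V)$. Starting from the constant sheaf on $\cE(0)$, we obtain the complexes
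\[
\cL_\nu=\sF_{\nu_1}\cdots\sF_{\nu_n}\C,
\]
which are supported on $\mathcal{N}(V)$. They are the direct images of the constant sheaves on the components of the fixed locus in the exotic Springer resolution. A \emph{constituent} of a semisimple complex is a simple perverse sheaf which occurs in it up to a shift. Let $\mathcal{P}(V)$ be the set of constituents of the $\cL_\nu$ on $\cE(V)$. The next result holds for all values of the parameters; see \cite[Section 2]{Kat} and \cite[Theorem 8.6.12]{CG}.

\begin{theorem}\label{kato}
There is a bijection $P\mapsto L_P$ from $\mathcal{P}(V)$ onto the set of simple $\cH_n$-modules with central character $V$. The dimension of $(L_P)_\nu$ is the total multiplicity of $P$ in $\cL_\nu$.
\end{theorem}

\subsection{Orbits and multisegments}

The \emph{segment} $[\ell;i]$ is the sequence $(q^{1-\ell}i,\dots,q^{-1}i,i)$. It describes a graded Jordan block of size $\ell$ whose kernel has degree $i$. Its dual is $[\ell;i]^\vee=[\ell;q^{\ell-1}i^{-1}]$. A \emph{multisegment} is a finite sum $\m=\sum m_{\ell,i}[\ell;i]$ with $m_{\ell,i}\in\mathbb{N}$, and its size is $|\m|=\sum\ell\, m_{\ell,i}$. Segments of length $0$ are ignored. We call $\m$ \emph{symmetric} if $\m=\n+\n^\vee$ for some $\n$.

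\begin{lemma}\label{plane}
Let $x$ be nilpotent and self-adjoint of degree $q$. Let $u\in V_i\cap\ker x$ belong to $\im x^{\ell-1}$ but not to $\im x^\ell$. Then $V$ has an $x$-stable orthogonal summand which is the sum of two isotropic Jordan blocks in duality, of types $[\ell;i]$ and $[\ell;i]^\vee$, the first one containing $u$. Consequently, the graded Jordan type identifies the $G$-orbits of such $x$ with symmetric multisegments.
\end{lemma}

\begin{proof}
Write $u=x^{\ell-1}g$ with $g$ homogeneous. Since $(\im x^\ell)^\perp=\ker x^\ell$, there is a homogeneous $g'\in\ker x^\ell$ with $\langle u,g'\rangle=1$. Applying to $g'$ a suitable polynomial in $x^e$, we get $\langle x^jg,g'\rangle=\delta_{j,\ell-1}$. Self-adjointness gives $\langle x^jh,h\rangle=0$ for every vector $h$. Thus $g$ and $g'$ generate the required summand. The last assertion follows by induction.
\end{proof}

\bigskip

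The space $V$ is an orthogonal sum indexed by the sets $\Gamma i\cup\Gamma i^{-1}$, and $G$ and $\cE(V)$ factor accordingly. Condition (\ref{sep}) means that each factor involves at most one of the vectors $a_0,a_1$.

\begin{lemma}\label{finite}
For separated parameters, $G$ has finitely many orbits in $\mathcal{N}(V)$, and the stabilizers are connected.
\end{lemma}

\begin{proof}
We may assume that there is only one vector $a$. The group $Sp(V)$ has finitely many orbits on the ungraded pairs $(x,a)$ with $x$ nilpotent and self-adjoint \cite[Section 1]{Kat}. The set $\mathcal{N}(V)$ is the fixed locus of a semisimple element of $Sp(V)\times(\C^\times)^2$. Its intersection with an $Sp(V)$-orbit is smooth, with the same tangent spaces as the $G$-orbits. It is therefore a finite union of $G$-orbits.

Let $\mathfrak{a}$ be the algebra of graded endomorphisms $g$ which commute with $x$ and satisfy $ga=g^*a=0$, where $*$ is the adjoint. The stabilizer of $(x,a)$ is the group of isometries in $1+\mathfrak{a}$. It is an extension of the unitary group of $(\mathfrak{a}/\mathrm{rad}\,\mathfrak{a},*)$ by a unipotent group. It is thus connected unless this unitary group has an orthogonal factor. Such a factor would provide a self-adjoint primitive idempotent, which lifts to a self-adjoint primitive idempotent $p\in\mathfrak{a}$. Then $pV$ is nondegenerate, and $p\mathfrak{a}p$ is its whole endomorphism algebra as a graded $\C[x]$-module. By Lemma \ref{plane} this module is decomposable, so $p$ is not primitive.
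\end{proof}

\section{The Lagrangian variety}

We now study a variety which contains the singular supports of the sheaves in $\mathcal{P}(V)$. The parameters $q_0,q_1$ are arbitrary in this section.

\subsection{The variety $\fL(V)$}

A point of $T^*\cE(V)$ is a tuple $z=(x,y,a_0,a_1,b_0,b_1)$, with $y$ self-adjoint of degree $q^{-1}$ and $b_r\in V_{q_r^{-1}}$. For the pairing $\frac12\mathrm{tr}(xy)+\sum\langle b_r,a_r\rangle$, the moment map is
\[
\mu(z)=[x,y]+\sum_r\bigl(a_r\langle b_r,\cdot\rangle+b_r\langle a_r,\cdot\rangle\bigr).
\]
A \emph{submodule} of $V$ is a graded subspace stable under $x$ and $y$.

\begin{definition}
$\fL(V)$ is the closed set of $z\in\mu^{-1}(0)$ such that all sufficiently long words in $x,y$ vanish, and $a_0,a_1,b_0,b_1$ generate an isotropic submodule.
\end{definition}

Let $K_i(z)$ be the space of vectors in $V_i$ which are killed by $x,y$ and orthogonal to all $a_r,b_r$. Let $\eps_i(z)$ be the largest dimension of an isotropic subspace of $K_i(z)$. This function is upper semicontinuous, and equals $\dim K_i(z)$ if $i^2\neq1$. If $z\in\fL(V)$ and $V\neq0$, then $\eps_i(z)>0$ for some $i$. Indeed, one can take a homogeneous vector killed by $x,y$, inside the above isotropic submodule if the latter is nonzero.

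For an isotropic subspace $K\subset K_i(z)$, we denote by $z_K$ the tuple induced on $K^\perp/K$. When $\mu(z)=0$, the definition shows that $z\in\fL(V)$ if and only if $z_K\in\fL(K^\perp/K)$. Since $q\neq1$, we also have
\begin{equation}
K_i(z_K)=(K_i(z)\cap K^\perp)/K. \label{socle}
\end{equation}
The estimates of the singular support under smooth inverse images and proper direct images \cite[Section 5.4]{KSc} give
\begin{equation}
SS(\sF_iA)\subset\{z\in\mu^{-1}(0)\mid z_K\in SS(A)\text{ for some line }K\subset K_i(z)\}. \label{SS}
\end{equation}
In particular, $SS(P)\subset\fL(V)$ for every $P\in\mathcal{P}(V)$.

\subsection{Operators on the irreducible components}

Fix $i\in\C^\times$ and $k\geq1$. Write $V=K\oplus V'\oplus K^*$, where $K\subset V_i$ is isotropic of dimension $k$ and $V'\simeq K^\perp/K$. Set
\begin{equation}
p=\dim V'_{q^{-1}i}-\dim V'_i+\kappa_i,\qquad
c_i(V',k)=\begin{cases}2&\text{if }i^2=1\text{ and }1\leq p\leq k,\\ 1&\text{otherwise.}\end{cases} \label{defc}
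\end{equation}
For an irreducible component $Z$ of $\fL(V)$, let $\eps_i(Z)$ be the generic value of $\eps_i$.

\begin{proposition}\label{components}
The variety $\fL(V)$ has pure dimension $\dim\cE(V)$. Moreover:
\begin{enumerate}
\item Let $Z$ be a component with $\eps_i(Z)>0$. For a generic $z\in Z$ and a generic line $K_1\subset K_i(z)$, the tuple $z_{K_1}$ is a generic point of a component $\te_iZ$, and $\eps_i(\te_iZ)=\eps_i(Z)-1$.
\item For each component $Z'$ of $\fL(V')$ with $\eps_i(Z')=0$, there are exactly $c_i(V',k)$ components $Z$ of $\fL(V)$ with $\te_i^{\,k}Z=Z'$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $\dim V$. By (\ref{socle}), $K$ is maximal isotropic in $K_i(z)$ exactly when $K_i(z_K)=0$. Fix $z'\in\fL(V')$ with $K_i(z')=0$. We describe the points $z\in\fL(V)$ with $K\subset K_i(z)$ and $z_K=z'$.

Let $\C^\times$ act on $K,V',K^*$ with weights $1,0,-1$. Then $z-z'$ lies in the part of $T^*\cE(V)$ of positive weight, whose dimension is $\Delta=\dim\cE(V)-\dim\cE(V')$. The only condition on it is $\mu(z)=0$. Put $D=V'_{qi}\oplus V'_{q^{-1}i}\oplus\C^{\kappa_i+\kappa_{1/i}}$. The operators $x,y$ and the pairings with the $a_r,b_r$ define an injective map $\Phi':V'_i\to D$.

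Suppose $i^2\neq1$. The components of $z-z'$ of weight $1$ amount to a linear map $D\to K$. Up to signs, the equation says that this map vanishes on $\im\Phi'$. The components of weight $2$, if any, are unconstrained. We get a vector space of dimension $\Delta-k\dim V'_i$. The subspace $K=K_i(z)$ is determined by $z$, and moves in a Grassmannian of dimension $k\dim V'_i$. Letting $z'$ vary in $Z'$, we obtain one irreducible set, of dimension $\dim Z'+\Delta=\dim\cE(V)$.

Suppose $i^2=1$. Now $z$ is determined by the analogous map $\Phi:V_i\to D$, which kills $K$ and extends $\Phi'$. Only the component of $\mu(z)$ on $V_i$ imposes a condition. For $u,u'\in V_i$ we have
\[
\langle\mu(z)u,u'\rangle=\langle yu,xu'\rangle+\langle yu',xu\rangle+\sum_r\bigl(\langle b_r,u\rangle\langle a_r,u'\rangle+\langle a_r,u\rangle\langle b_r,u'\rangle\bigr).
\]
This is the value on $(\Phi u,\Phi u')$ of a nondegenerate symmetric form on $D$. So the condition is that $\im\Phi$ be isotropic. The orthogonal space $\overline{D}=(\im\Phi')^\perp/\im\Phi'$ has dimension $2p$. Our solutions form a vector bundle of rank $k\dim V'_i$ over the variety $Y_k$ of maps $K^*\to\overline{D}$ with isotropic image.

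If $k<p$, then $Y_k$ is irreducible of dimension $2pk-\binom{k+1}{2}$. If $k\geq p$, it has one component for each family of maximal isotropic subspaces of $\overline D$, of dimension $pk+\binom p2$. Thus $Y_k$ always has $c_i(V',k)$ components. Their generic elements have rank $\rho=\min(k,p)$, and their dimension is $2pk-\binom{k+1}2+\binom{k-\rho+1}2$. Two components are distinguished by the family of $\im\Phi$ in $D$, so they are not exchanged when $z'$ and $K$ vary.

The subspace $K$ moves in a variety of dimension $k\dim V'_i+\binom{k+1}2$, and $\Delta=k\dim D=2k(p+\dim V'_i)$. Hence the pairs $(K,z)$ lying over $Z'$ form $c_i(V',k)$ irreducible sets of dimension $\dim\cE(V)+\binom{k-\rho+1}2$. For a generic pair, $K_i(z)=\ker\Phi$ has dimension $2k-\rho$, and its quotient by its radical has dimension $2(k-\rho)$. The possible $K$ for a given $z$ thus form a Lagrangian Grassmannian, of dimension $\binom{k-\rho+1}2$. They are permuted transitively by automorphisms of $z$, since a complement of the radical in $K_i(z)$ splits off orthogonally. So $z$ determines $z_K$ up to isomorphism. We obtain $c_i(V',k)$ irreducible sets of dimension $\dim\cE(V)$, with distinct closures.

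In both cases these sets cover the locus $\eps_i=k$ as $Z'$ varies, and they cover $\fL(V)$ as $i$ and $k$ vary. This proves that $\fL(V)$ is pure. To get a generic line $K_1\subset K_i(z)$, take a generic pair $(K,z)$ and a generic line in $K$. The tuple $z_{K_1}$ is described by the same $z'$ and by the image of the above data modulo $K_1$. This operation dominates one of the sets attached to $Z'$ and $k-1$: it is a linear surjection in the first case, and restriction to a hyperplane of $K^*$ in the second. Both assertions follow.
\end{proof}

\section{Labelling of the components}

In this section the parameters are separated. We make the components of $\fL(V)$ and the operators $\te_i$ explicit.

\subsection{Admissible multisegments}

A multisegment is \emph{aperiodic} if, for each $\ell\geq1$ and each coset $C$ of $\Gamma$, some segment $[\ell;i]$ with $i\in C$ does not occur in it.

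\begin{definition}
A symmetric multisegment $\m$ is admissible if each $\n$ such that $\m=\n+\n^\vee$ is aperiodic. Equivalently, for each $\ell\geq1$ and each coset $C$,
\[
\min_{i\in C}m_{\ell,i}=0\ \text{ if }C\neq C^{-1},\qquad \min_{i\in C}m_{\ell,i}\leq1\ \text{ if }C=C^{-1}.
\]
\end{definition}

Let $\fL^\circ(V)$ be the variety of commuting nilpotent self-adjoint pairs $(x,y)$ of degrees $q,q^{-1}$. It is the variety $\fL(V)$ for parameters $q_0,q_1$ which do not occur in $V$.

\begin{lemma}\label{unframed}
The components of $\fL^\circ(V)$ are the closures of the conormal bundles to the orbits whose Jordan type is admissible.
\end{lemma}

\begin{proof}
The variety $\fL^\circ(V)$ is contained in the union of the conormal bundles to the nilpotent orbits, and is pure of the same dimension. So we must decide for which $x$ all the self-adjoint $y$ of degree $q^{-1}$ commuting with $x$ are nilpotent.

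If the type $\m$ of $x$ is not admissible, then $V=U\oplus U^*$ with $U$ and $U^*$ isotropic and $x$-stable, and $U$ contains the $e$ blocks $[\ell;i]$, $i\in C$. An endomorphism of $U$ permuting these blocks cyclically, added to its adjoint, is a non nilpotent $y$.

Conversely, assume $y$ is not nilpotent. Then it is not nilpotent on some space
\[
M_\ell=\ker x^\ell/(\ker x^{\ell-1}+x\ker x^{\ell+1}).
\]
The graded pieces of $M_\ell$ have dimensions $m_{\ell,i}$. For some coset $C$, the sum of the pieces indexed by $C$ has a nonzero part $M$ on which $y$ is invertible. The $e$ graded pieces of $M$ have a common dimension $d\geq1$. If $C=C^{-1}$, then $M$ is symplectic for the form $\langle x^{\ell-1}\cdot,\cdot\rangle$. The generalized eigenspaces of the self-adjoint operator $y$ are nondegenerate, hence of even dimension. This excludes $d=1$, for which $y$ would have $e$ simple eigenvalues. Thus $\m$ is not admissible.
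\end{proof}

\subsection{Splitting off the partitions}

A partition is $e$-\emph{regular} if no nonzero part is repeated $e$ times. Let $\mathcal{B}$ be the set of triples $\bb=(\lambda^{(0)},\lambda^{(1)},\m)$ with $\lambda^{(0)},\lambda^{(1)}$ $e$-regular and $\m$ admissible. The node in row $j$ and column $k$ of $\lambda^{(r)}$ has \emph{residue} $q_rq^{k-j}$. The \emph{content} of $\bb$ is the multiset formed by the residues of the nodes, their inverses, and the terms of the segments of $\m$.

For $z\in\fL(V)$, let $N^{(r)}$ be the submodule generated by $a_r$, and put $N=N^{(0)}\oplus N^{(1)}$.

\begin{proposition}\label{labels}
There is a bijection $\bb\mapsto Z(\bb)$ from the elements of $\mathcal{B}$ of content $V$ onto the components of $\fL(V)$. At a generic point of $Z(\bb)$, the operator $x$ has Jordan type $\lambda^{(r)}$ on $N^{(r)}$ and graded Jordan type $\m$ on $N^\perp/N$.
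\end{proposition}

\begin{proof}
By (\ref{sep}) we may assume that there is only one pair $(a,b)=(a_r,b_r)$. As $N$ is isotropic and orthogonal to $b$, the operators $x,y$ commute on $N$ and on $V^\circ=N^\perp/N$. So $z$ yields a point $z^\circ\in\fL^\circ(V^\circ)$, and a point $\zeta$ of the variety $\mathfrak{C}(N)$ of graded commuting nilpotent pairs on $N$ with a generating vector $a\in N_{q_r}$.

We first determine the components of $\mathfrak{C}(N)$. After multiplying the degrees of $N$ by a generic scalar, the commuting nilpotent pairs on $N$ form the variety $\fL^\circ(N\oplus N^*)$. By Lemma \ref{unframed}, its components are indexed by the aperiodic Jordan types of $x$ on $N$. To be generated by $a$ is an open condition. When it holds, each $x^kN/x^{k+1}N$ is generated by $x^ka$ under $y$. Hence the graded Jordan type is $\sum_j[\lambda_j;q_rq^{\lambda_j-j}]$ for a partition $\lambda$. Each $\lambda$ occurs, for the quotient of $\C[x,y]$ by a monomial ideal. This multisegment is aperiodic exactly when $\lambda$ is $e$-regular. The components of $\mathfrak{C}(N)$ are therefore labelled by $e$-regular partitions. Their dimension is that of the space of pairs $(x,a)$ on $N$.

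Now fix $V=N\oplus V^\circ\oplus N^*$, $\zeta$ and $z^\circ$. Let $\C^\times$ act on the three summands with weights $1,0,-1$. Twist the induced action on $T^*\cE(V)$ by the weight $-1$ on $a$ and the weight $1$ on $b$. The tuples which induce $N,\zeta,z^\circ$ and satisfy $b\in N^\perp$ are the sums $z=z_0+z_1+z_2$, where $z_j$ has weight $j$ and $z_0$ is the direct sum of $\zeta$, $z^\circ$ and the dual of $\zeta$, with $b=0$. The equation $\mu(z)=0$ becomes
\[
d\mu_{z_0}(z_1)=0,\qquad d\mu_{z_0}(z_2)=-\mu(z_1).
\]
For $j=1,2$, the cokernel of $d\mu_{z_0}$ in weight $j$ is dual to the space of $g\in\mathrm{Lie}\,G$ of weight $-j$ which fix $z_0$. Such a $g$ kills $a$ and commutes with $x,y$. So it kills $N$, and this forces $g=0$. The solutions thus form a tower of two affine bundles over $\mathfrak{C}(N)\times\fL^\circ(V^\circ)$.

Every solution belongs to $\fL(V)$. Nilpotency is clear, and we only need $\langle b,wb\rangle=0$ for each word $w$ in $x,y$. We have $[x,y]N^\perp\subset N$ and $\langle b,N\rangle=0$, so this number is unchanged when the letters of $w$ are permuted. By self-adjointness it changes sign when $w$ is reversed. Hence it is zero.

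Finally, let $N$ vary in its $G$-orbit, whose dimension equals the number of equations above. Each pair of components of $\mathfrak{C}(N)$ and $\fL^\circ(V^\circ)$ gives an irreducible subset of $\fL(V)$. Its dimension is half that of the weight zero part of $T^*\cE(V)$, plus that of the part of positive weight. This sum is $\dim\cE(V)$. These subsets cover $\fL(V)$, and their generic points have different Jordan types.
\end{proof}

\subsection{The signature rule}\label{rule}

Fix $i\in\C^\times$. Let $w_i(\lambda^{(r)})$ be the word obtained by reading the addable and removable nodes of residue $i$, from the first row to the last one, and writing $A$ for an addable node and $R$ for a removable one. Let $w_i(\m)$ be the concatenation, for \emph{decreasing} $\ell$, of the words
\[
\begin{cases}
A^{m_{\ell,q^{-1}i}}\,R^{m_{\ell,i}}&\text{if }i^2\neq q^\ell,\\
RA&\text{if }i^2=q^\ell\text{ and }m_{\ell,i}\text{ is odd},\\
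\emptyset&\text{if }i^2=q^\ell\text{ and }m_{\ell,i}\text{ is even}.
\end{cases}
\]
Reduce the word $w_i(\lambda^{(0)})\,w_i(\lambda^{(1)})\,w_i(\m)$ by erasing factors $AR$ as long as possible. If no $R$ is left, $\te_i\bb$ is not defined. Otherwise, consider the rightmost remaining $R$.
\begin{itemize}
\item If it comes from a partition, $\te_i\bb$ is obtained by removing the corresponding node.
\item If it comes from the length $\ell$ in $\m$, then $\te_i\bb$ is obtained by replacing $[\ell;i]+[\ell;i]^\vee$ with $[\ell-1;q^{-1}i]+[\ell-1;q^{-1}i]^\vee$.
\end{itemize}
Let $\eps_i(\bb)$ be the largest $k$ such that $\te_i^{\,k}\bb$ is defined.

\begin{proposition}\label{signature}
We have $\eps_i(Z(\bb))=\eps_i(\bb)$. If this number is positive, then $\te_i\bb\in\mathcal{B}$ and $\te_iZ(\bb)=Z(\te_i\bb)$.
\end{proposition}

\begin{proof}
Take $z$ generic in $Z(\bb)$. By Propositions \ref{components} and \ref{labels}, it suffices to decide whether $K_i(z)\neq0$, and to compute the Jordan types after reduction by a generic vector $u\in K_i(z)$. We keep the notation of the previous proof.

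\emph{The pair $z^\circ$.} The space $K_i(z^\circ)$ is the kernel of
\[
y:\ker x\cap V^\circ_i\to\ker x\cap V^\circ_{q^{-1}i}.
\]
These two spaces have bases indexed by the blocks $[\ell;i]$ and $[\ell';q^{-1}i]$, and the matrix entries with $\ell'<\ell$ vanish. The choice of $y$ is that of the alternating form $\beta=\langle y\,\cdot,\cdot\rangle$, for which $x$ must be self-adjoint. Its free parameters are the numbers $\beta(x^jg,g')$ allowed by the grading, where $\{g,g'\}$ is a pair of distinct Jordan generators and $j$ is smaller than both lengths. Each entry with $\ell'\geq\ell$ has the form $\pm\beta(x^{\ell-1}g,g')$, where $g$ generates the source block and $g'$ the partner of the target block. Two entries involve the same parameter, or one has $g=g'$, only when $\ell=\ell'$ and $[\ell;q^{-1}i]^\vee=[\ell;i]$, that is $i^2=q^\ell$. Hence the submatrices with $\ell'\geq\ell$ are generic and independent, except that the diagonal one is generic alternating when $i^2=q^\ell$.

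Compute the kernel by adding the lengths in decreasing order. Let $c$ be the dimension of the cokernel for the lengths greater than $\ell$. The length $\ell$ adds to the kernel that of a map
\[
\C^{m_{\ell,i}}\to\C^c\oplus\C^{m_{\ell,q^{-1}i}},
\]
and the cokernel of this map is the new cokernel. If $i^2\neq q^\ell$, the map has maximal rank. If $i^2=q^\ell$, it is injective unless $c=0$ and $m_{\ell,i}$ is odd, in which case its kernel is a line. At each step, the kernel and the cokernel are thus counted by the letters $R$ and $A$ which remain after reduction. So $\dim K_i(z^\circ)$ is the number of $R$ in the reduced form of $w_i(\m)$. If the rightmost one has length $\ell$, a generic vector of $K_i(z^\circ)$ lies in $\im x^{\ell-1}$ and not in $\im x^\ell$. By Lemma \ref{plane}, reduction by this vector modifies $\m$ as stated.

\emph{The submodule $N$.} The same computation applies to $N$, without alternating matrices. The segments are now the rows of $\lambda$. There are fewer than $e$ rows of each length. If they contribute both an $A$ and an $R$, these come from adjacent rows and cancel. If they contribute a single letter, it corresponds to an addable or a removable node. An addable node in a new row only adds a final $A$. Therefore the space $S=N_i\cap\ker x\cap\ker y$ has dimension the number of $R$ in the reduced form of $w_i(\lambda)$. Dividing $N$ by a generic line of $S$ removes the node of the rightmost one.

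\emph{The whole tuple.} Consider the complex
\[
N_i\longrightarrow N_{qi}\oplus N_{q^{-1}i}\oplus\C^{\kappa_i}\overset{\sigma}{\longrightarrow}N_i,
\]
with maps $h\mapsto(xh,yh,0)$ and $\sigma(h_1,h_2,c)=xh_2-yh_1+ca$. The map $\sigma$ is onto. The middle cohomology $H$ has dimension
\[
\dim S+\dim N_{qi}+\dim N_{q^{-1}i}+\kappa_i-2\dim N_i.
\]
The last four terms count the addable nodes of residue $i$ minus the removable ones. So $\dim H$ is the number of $A$ in the reduced form of $w_i(\lambda)$.

A vector killed by $x,y$ and orthogonal to $a$ is orthogonal to $N$. This gives an exact sequence
\[
0\to S\to K_i(z)\to K_i(z^\circ)\overset{\partial}{\to}H,
\]
where $\partial$ is induced by the restriction of $z_1$ to $K_i(z^\circ)$. Every linear map $\partial$ occurs for some $z_1$. Indeed, lift it to $\ker\sigma$ and extend it arbitrarily to $V^\circ$. The error in the equation $d\mu_{z_0}(z_1)=0$ is then a map $V^\circ/K_i(z^\circ)\to N$. It can be corrected by terms vanishing on $K_i(z^\circ)$, because the obstruction space is dual to the space of module maps $N\to V^\circ/K_i(z^\circ)$ killing $a$, which is zero. Hence $\partial$ is generic.

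Consequently, $\ker\partial\neq0$ exactly when a letter $R$ of $w_i(\m)$ remains in the reduced form of $w_i(\lambda)w_i(\m)$. In that case $u$ projects to a generic vector of $K_i(z^\circ)$. Reduction by $u$ leaves $N$ unchanged and reduces $z^\circ$ by this vector. Otherwise $K_i(z)=S$, and reduction by $u$ leaves $z^\circ$ unchanged and replaces $N$ by $N/\C u$.
\end{proof}

\begin{example}
Assume $i^2=q$ and $q_0,q_1\notin\Gamma i$. Take $\m=2[2;i]+[1;i]+[1;i^{-1}]$. Then $w_i(\m)=RR\,RA$. Successive applications of $\te_i$ give $2[2;i]$, then $[1;i^{-1}]+[1;i]$, and finally the empty multisegment.
\end{example}

\section{Classification of the simple modules}

The parameters are still separated. It remains to show that every component of $\fL(V)$ comes from a sheaf in $\mathcal{P}(V)$.

\subsection{Constituents of an induced sheaf}

Let $\mathcal{A}(V)$ be the set of simple equivariant perverse sheaves supported on $\mathcal{N}(V)$. By Lemma \ref{finite}, they are the intersection complexes of the orbit closures, with constant coefficients. Fix $i$ and write $\sF=\sF_i$. For $P\in\mathcal{A}(V)$, let $\delta(P)$ be the largest $k\geq 0$ such that $P$ is a constituent of $\sF^kA$, for some $A$ in some $\mathcal{A}(V')$.

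\begin{lemma}\label{count}
Let $V,V',k$ be as in (\ref{defc}). To each $P'\in\mathcal{A}(V')$ with $\delta(P')=0$, one can attach $c_i(V',k)$ distinct constituents $P$ of $\sF^kP'$ with $\delta(P)=k$, in such a way that the sets attached to distinct $P'$ are disjoint.
\end{lemma}

\begin{proof}
By \cite[Section 6.1]{BBD}, we may work over a finite field with $t$ elements, of large characteristic, over which all the orbits are defined. On the invariant functions on the rational points of $\mathcal{N}(V)$, consider the product $(f\,|\,g)=|G|^{-1}\sum f\overline{g}$. The functor $\sF$ acts on trace functions by summation over the lines $K$. Let $\sE$ be the adjoint operator. Put $\epsilon=1$ if $i^2=1$ and $\epsilon=0$ otherwise. Put $\eta=1$ if $i^2=q$ and $\eta=-\epsilon$ otherwise. For any graded symplectic space $U$, set
\[
d(U)=\dim U_{q^{-1}i}+\kappa_i-\dim U_i-\epsilon.
\]
On the functions on $\mathcal{N}(U)$ we have the relation (compare \cite{En,Yo})
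\begin{equation}
\sE\sF=t^\eta\,\sF\sE+\frac{t^{d(U)}+\epsilon}{t-1}. \label{mackey}
\end{equation}
To check it, expand $(\sF f\,|\,\sF g)$ as a sum over pairs of lines $K,K'$.
\begin{itemize}
\item If $K=K'$, a point of $\cE(U)$ has $t^{\dim U_{q^{-1}i}+\kappa_i}$ extensions, and the stabilizer of $K$ has order $(t-1)t^{\dim U_i+\epsilon}|G(U)|$. These pairs contribute $t^{d(U)}(f\,|\,g)/(t-1)$.
\item If $K$ and $K'$ are not orthogonal, then $\epsilon=1$ and the plane $K+K'$ splits off. These pairs contribute $\epsilon\,(f\,|\,g)/(t-1)$.
\item If they are distinct and orthogonal, the two extensions of $(K+K')^\perp/(K+K')$ are independent. There is one more coordinate of $x$, from $K^*$ to $K'$, when $i^2=q$, and one more unipotent parameter in the stabilizer when $i^2=1$. These pairs contribute $t^\eta(\sE f\,|\,\sE g)$.
\end{itemize}

Each application of $\sF$ changes $d$ by $\eta-1$. So if $f,g$ are functions on $\mathcal{N}(V')$ and $\sE f=0$, relation (\ref{mackey}) gives $\sE\sF^jf=\gamma_j\sF^{j-1}f$ and
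\begin{equation}
(\sF^kf\,|\,\sF^kg)=\gamma_1\cdots\gamma_k\,(f\,|\,g), \label{norm}
\end{equation}
where
\[
\gamma_j=\frac{1+t^{-1}+\dots+t^{1-j}}{t-1}\,\bigl(t^{d(V')+\eta(j-1)}+\epsilon\bigr).
\]
For $i^2=1$ the last factor is $t^{p-j}+1$. Hence, as $t\to\infty$, the product $\gamma_1\cdots\gamma_k$ is equivalent to $c_i(V',k)$ times a power of $t$.

Let $W_j$ be the span of the trace functions of the sheaves $P$ with $\delta(P)\geq j$. Since the stabilizers are connected, $W_0$ is the space of all invariant functions. Clearly $\sF W_j\subset W_{j+1}$. We claim that $\sE W_{j+1}\subset W_j$. Up to a power of $t$, the operator $(t-1)\sE$ is induced by hyperbolic restriction for the cocharacter of weight $1$ on $K$. This functor, which we also denote by $\sE$, preserves purity \cite[Theorem 8]{Br}. Relation (\ref{mackey}) holds over all finite extensions. Multiplied by $t-1$, it becomes an identity in the Grothendieck group \cite[Th\'eor\`eme 1.1.2]{Lau} between pure complexes of the same weight, so no cancellation can occur. By iteration, each constituent of $\sE\sF^{j+1}A$ is a constituent of $\sF^jA$ or of $\sF^{j+1}\sE A$. This proves the claim.

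If $P$ is attached to the orbit $O$, let $h_P$ be its trace function, normalized to be $t^{(\dim G-\dim O)/2}$ on $O$. By the support condition and purity, $h_P$ is bounded by a constant times $t^{(\dim G-\dim O'-1)/2}$ on each smaller orbit $O'$. The Gram matrix of the $h_P$ therefore tends to the identity. For $\delta(P)=j$, let $h_P^\circ$ be the orthogonal projection of $h_P$ on $W_{j+1}^\perp$. The Gram matrix of the $h_P^\circ$ also tends to the identity.

Assume $\delta(P')=0$. Then $\sE h^\circ_{P'}=0$, because $W_1$ contains the image of $\sF$. By the claim, $\sF^kh^\circ_{P'}$ is orthogonal to $W_{k+1}$. It is also congruent to $\sF^kh_{P'}$ modulo $W_{k+1}$. Thus
\[
\sF^kh^\circ_{P'}=\sum_{\delta(P)=k}\alpha_{P,P'}(t)\,h_P^\circ ,
\]
where $\alpha_{P,P'}(t)$ is the coefficient of $h_P$ in $\sF^kh_{P'}$. Up to a power of $t$, it is the alternating trace of Frobenius on the graded multiplicity space of $P$ in $\sF^kP'$. On the part of degree $j$, the eigenvalues have modulus $t^{j/2}$.

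Let $t\to\infty$ through a sequence of extensions along which the arguments of all these eigenvalues tend to $0$. For each $P'$, divide the vector $(\alpha_{P,P'}(t))_P$ by its leading power of $t$. It converges to a nonzero vector $(n_{P,P'})_P$ with integer entries, supported on constituents of $\sF^kP'$. Comparing leading terms in (\ref{norm}), we get
\[
\sum_Pn_{P,P'}\,n_{P,P''}=c_i(V',k)\,\delta_{P',P''}.
\]
The entry $n_{P,P'}$ is a multiplicity in the top perverse degree, up to a sign which is the product of a sign depending on $P$ and a sign depending on $P'$. So there is no cancellation in this sum, and the supports of these vectors are disjoint. As $c_i(V',k)$ is $1$ or $2$, each support has exactly $c_i(V',k)$ elements.
\end{proof}

\subsection{The classification theorem}

For $P\in\mathcal{P}(V)$ attached to the orbit $O$, let $Z_P$ be the closure of the conormal bundle to $O$. It is contained in $SS(P)$, so it is a component of $\fL(V)$. The map $P\mapsto Z_P$ is injective by Lemma \ref{finite}.

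\begin{theorem}\label{main}
Assume that $q$ has order $e\geq2$ and that the parameters are separated. Then $P\mapsto Z_P$ is a bijection from $\mathcal{P}(V)$ onto the components of $\fL(V)$. Write $L(\bb)=L_P$ when $Z_P=Z(\bb)$.
\begin{enumerate}
\item The modules $L(\bb)$, for $\bb=(\lambda^{(0)},\lambda^{(1)},\m)\in\mathcal{B}$ with $|\lambda^{(0)}|+|\lambda^{(1)}|+\frac12|\m|=n$, form a complete set of pairwise non isomorphic simple $\cH_n$-modules.
\item The central character of $L(\bb)$ is the content of $\bb$.
\item Let $k=\eps_i(\bb)$. Then $\Res_i^{k+1}L(\bb)=0$, and $\ch\Res_i^kL(\bb)-\ch L(\te_i^{\,k}\bb)$ is a sum, possibly empty, of characters of simple modules.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove surjectivity by induction on $n$, the case $n=0$ being trivial. Fix $i$, and consider the pairs $(k,Z')$ where $k\geq1$ and $Z'$ is a component of the corresponding $\fL(V')$ with $\eps_i(Z')=0$. By Proposition \ref{components}, the components of $\fL(V)$ with $\eps_i>0$ are partitioned into sets $\mathcal{Z}(k,Z')$ of cardinality $c_i(V',k)$.

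By induction $Z'=Z_{P'}$ for some $P'\in\mathcal{P}(V')$, and $\delta(P')=0$ by (\ref{SS}). Lemma \ref{count} provides a set $\mathcal{P}(k,Z')$ of $c_i(V',k)$ constituents of $\sF_i^kP'$. These sets are contained in $\mathcal{P}(V)$ and are pairwise disjoint.

Order the pairs by declaring $(k_1,Z'_1)\leq(k,Z')$ if $k_1>k$, or if $k_1=k$ and the orbit of $Z_1'$ lies in the closure of the orbit of $Z'$. Let $P\in\mathcal{P}(k,Z')$. Iterating (\ref{SS}) and using (\ref{socle}), we see that $\eps_i(Z_P)\geq k$, and that $\te_i^{\,k}Z_P\subset SS(P')$ in case of equality. Hence $Z_P$ belongs to a set $\mathcal{Z}(k_1,Z'_1)$ with $(k_1,Z_1')\leq(k,Z')$. The map $P\mapsto Z_P$ is injective, and the sets $\mathcal{P}(k,Z')$ and $\mathcal{Z}(k,Z')$ have the same cardinality. By induction along the order, it sends $\mathcal{P}(k,Z')$ onto $\mathcal{Z}(k,Z')$. Every component has $\eps_i>0$ for some $i$, so the map is surjective.

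Assertions 1 and 2 now follow from Theorem \ref{kato} and Proposition \ref{labels}. For the third one, let $Z_P=Z(\bb)$, so that $\eps_i(Z_P)=k$ by Proposition \ref{signature}. By (\ref{SS}), $P$ is not a constituent of any $\sF_i^{k+1}\cL_\nu$. This gives $\Res_i^{k+1}L_P=0$. Decomposing $\cL_\nu$ in $\sF_i^k\cL_\nu$, Theorem \ref{kato} gives
\[
\ch\Res_i^kL_P=\sum_{P'}[\sF_i^kP':P]\,\ch L_{P'}.
\]
We have just seen that the multiplicity $[\sF_i^kP':P]$ is positive when $Z_{P'}=\te_i^{\,k}Z_P$, and this component is $Z(\te_i^{\,k}\bb)$.
\end{proof}

\begin{example}
Take $e=3$, $q_0=q$ and $q_1=-1$, so that the three Hecke parameters are equal to $q$. Let $n=3$ and consider the central character in which $1,q,q^2$ each occur twice. Here $\lambda^{(1)}=\emptyset$. There are four labels with $\lambda^{(0)}=\emptyset$, two with $\lambda^{(0)}=(1)$, and one for each of the partitions $(2)$, $(1,1)$, $(3)$, $(2,1)$. We get ten simple modules. Two triples have been excluded: the one with $\lambda^{(0)}=(1,1,1)$, and the one with $\m=2[1;1]+2[1;q]+2[1;q^2]$.
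\end{example}

\noindent\textbf{Remarks:}

\noindent$\mathrm{(i):}$ If the Hecke parameters $-q_0q_1^{\pm1}$ are powers of $q$, condition (\ref{sep}) reads $-1\notin\Gamma$. The theorem therefore applies to all these algebras when $e$ is odd.

\noindent$\mathrm{(ii):}$ When $n<e$, the conditions of regularity and admissibility are automatically satisfied.

\section{Symmetric crystals in type $A_{e-1}^{(1)}$}

Away from the eigenvalues in $\pm\Gamma$, we can sharpen the branching rule and drop assumption (\ref{sep}).

\subsection{Background on $B_\theta(\Lambda)$}

Let $I\subset\C^\times\setminus\{\pm1\}$ be a finite union of cosets of $\Gamma$, stable under $\theta:i\mapsto i^{-1}$. The edges joining $i$ to $qi$ make $I$ a union of Dynkin diagrams of type $A^{(1)}_{e-1}$, with Cartan matrix $(a_{ij})$ and fundamental weights $\Lambda_i$. For a dominant weight $\Lambda=\sum l_i\Lambda_i$, let $V(\Lambda)$ be the irreducible highest weight module of the quantum group over $\mathbb{Q}(v)$, with generators $e_i,f_i,t_i$. Let $B(\Lambda)$ be its crystal and $u_\Lambda$ its highest weight vector.

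The module $V_\theta(\Lambda)$ of \cite{EK1} carries operators $E_i,F_i,\tau_i$ satisfying
\begin{equation}
E_iF_j=v^{-a_{ij}}F_jE_i+\delta_{i,j}+\delta_{\theta i,j}\tau_i,\qquad \tau_iF_j=v^{-a_{ij}-a_{\theta i,j}}F_j\tau_i. \label{EK}
\end{equation}
It is generated under the $F_i$ by a vector $\phi$ with $E_i\phi=0$ and $\tau_i\phi=v^{l_i+l_{\theta i}}\phi$. It has a nondegenerate symmetric form with $(\phi,\phi)=1$, for which $E_i$ is adjoint to $F_i$. The Kashiwara operators $\widetilde{E}_i,\widetilde{F}_i$ are defined from the decomposition $\bigoplus_kF_i^{(k)}\ker E_i$. We use the following results of \cite{VV}, whose appendix treats the algebras with three parameters; see also \cite{En,Mi}.

\begin{theorem}\label{vv}
\begin{enumerate}
\item The vectors $\widetilde{F}_{i_1}\cdots\widetilde{F}_{i_n}\phi$ define a crystal basis $B_\theta(\Lambda)$ of $V_\theta(\Lambda)$, which is orthonormal at $v=0$.
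\item Let $\Lambda=\sum_{i\in I}\kappa_i\Lambda_i$. The simple $\cH_n$-modules with weights in $I^n$, for $n\geq0$, form a crystal isomorphic to $B_\theta(\Lambda)$, in which $\widetilde{E}_iL$ is the socle of $\Res_iL$. Their characters are linearly independent. If $k$ is maximal with $\Res_i^kL\neq0$, all the composition factors of $\Res_i^kL$ are isomorphic to $\widetilde{E}_i^kL$.
\end{enumerate}
\end{theorem}

\subsection{Embedding of $B_\theta(\Lambda)$ in $B(\Lambda)\otimes B_\theta(0)$}

Let $\mathcal{M}_I$ be the set of admissible multisegments with terms in $I$, endowed with the operators $\te_i$ given by the words $w_i(\m)$. On $B(\Lambda)\otimes\mathcal{M}_I$ we use the ordinary tensor product rule: $\te_i$ acts on the left factor of $\xi\otimes\m$ if $\varphi_i(\xi)\geq\eps_i(\m)$, and on the right factor otherwise.

\begin{theorem}\label{crystal}
The crystal $B_\theta(0)$ is isomorphic to $\mathcal{M}_I$. For every dominant weight $\Lambda$, the crystal $B_\theta(\Lambda)$ is isomorphic to the connected component of $u_\Lambda\otimes\emptyset$ in $B(\Lambda)\otimes\mathcal{M}_I$.
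\end{theorem}

\begin{proof}
Choose separated parameters outside $I$. Theorems \ref{main} and \ref{vv} give a bijection $\mathcal{M}_I\to B_\theta(0)$ which preserves each $\eps_i$. By assertion 3 of Theorem \ref{main} and the independence of characters, it also intertwines the maximal powers of $\te_i$ and $\widetilde{E}_i$. A vertex of $B_\theta(0)$ is determined by its $\eps_i$ and by its image under the maximal power of $\widetilde{E}_i$. So the bijection intertwines $\te_i$ and $\widetilde{E}_i$.

For general $\Lambda$, we use the coproduct formulas of \cite[Section 3.4]{Kas}. Put $\widehat{e}_i=(v^{-1}-v)t_ie_i$, and define on $V(\Lambda)\otimes V_\theta(0)$ the operators
\[
\mathbf{E}_i=\widehat{e}_i\otimes1+t_i\otimes E_i,\qquad \mathbf{F}_i=f_i\otimes1+t_i\otimes F_i,\qquad \boldsymbol{\tau}_i=t_it_{\theta i}\otimes\tau_i.
\]
We have $\widehat{e}_if_j-v^{-a_{ij}}f_j\widehat{e}_i=\delta_{i,j}(1-t_i^2)$. In $\mathbf{E}_i\mathbf{F}_j-v^{-a_{ij}}\mathbf{F}_j\mathbf{E}_i$ the mixed terms cancel, and there remains
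\[
\delta_{i,j}(1-t_i^2)\otimes1+t_it_j\otimes(\delta_{i,j}+\delta_{\theta i,j}\tau_i)=\delta_{i,j}+\delta_{\theta i,j}\boldsymbol{\tau}_i.
\]
Thus the relations (\ref{EK}) hold.

Give $V(\Lambda)$ the symmetric form for which $\widehat{e}_i$ is adjoint to $f_i$. On each weight space, it differs from the usual polarization by a power of $1-v^2$. For the product form, $\mathbf{E}_i$ is adjoint to $\mathbf{F}_i$ and $B(\Lambda)\otimes B_\theta(0)$ is orthonormal at $v=0$. In particular, this form is nondegenerate on every subspace. The scalar products of the vectors $\mathbf{F}_{i_1}\cdots\mathbf{F}_{i_n}(u_\Lambda\otimes\phi)$ are determined by (\ref{EK}), so they are the same as in $V_\theta(\Lambda)$. We obtain an isometric embedding
\[
V_\theta(\Lambda)\longrightarrow V(\Lambda)\otimes V_\theta(0)
\]
which intertwines the operators, hence also the Kashiwara operators.

We next check that on the right hand side these preserve the product of the crystal lattices and act by the tensor product rule. This involves a single index $i$. We may then replace the first factor by a finite dimensional $U_v(\mathfrak{sl}_2)$-module, and the second one by the span of the $F^{(k)}u$ with $Eu=0$. There $EF^{(k)}u=v^{1-k}F^{(k-1)}u$. In the simple $U_v(\mathfrak{sl}_2)$-module of highest weight $l$, one has
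\[
\widehat{e}f^{(k)}u=v^{1-k}(1-v^{2(l-k+1)})f^{(k-1)}u,
\]
and $\widehat{e}$ acts on tensor products as $\widehat{e}\otimes1+t\otimes\widehat{e}$. In each degree, our operators and their Kashiwara operators are therefore the $v$-adic limits, as $l\to\infty$, of those of an ordinary tensor product. The assertion follows from \cite[Theorem 1]{Kas}.

So each vector $\widetilde{F}_{i_1}\cdots\widetilde{F}_{i_n}\phi$ of $V_\theta(\Lambda)$ defines a vertex of $B(\Lambda)\otimes\mathcal{M}_I$. In either crystal, two such vectors define the same vertex exactly when their scalar product equals $1$ at $v=0$. This gives an injection of $B_\theta(\Lambda)$ which commutes with all the Kashiwara operators. Its image is the connected component of $u_\Lambda\otimes\emptyset$.
\end{proof}

\bigskip

The set $\mathcal{B}$ and the rule of \S\ref{rule} make sense for all values of $q_0$ and $q_1$.

\begin{corollary}\label{branching}
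Let $q_0,q_1$ be arbitrary. The simple modules of the algebras $\cH_n$ whose central characters avoid $\pm\Gamma$ are labelled by the triples $\bb\in\mathcal{B}$ whose content avoids $\pm\Gamma$, and which can be reduced to $(\emptyset,\emptyset,\emptyset)$ by the operators $\te_i$. If $L$ has label $\bb$, the socle of $\Res_iL$ is the simple module with label $\te_i\bb$, and is zero when $\te_i\bb$ is not defined. For separated parameters the reducibility condition is automatic, and this labelling is that of Theorem \ref{main}.
\end{corollary}

\begin{proof}
By \cite{MM}, $B(\Lambda_{q_r})$ is the set of $e$-regular partitions with the signature rule given by $w_i(\lambda^{(r)})$. For $\Lambda=\sum_{i\in I}\kappa_i\Lambda_i$, the crystal $B(\Lambda)$ is the component of the empty partitions in the tensor product of the $B(\Lambda_{q_r})$ with $q_r\in I$. Concatenation of words is the tensor product rule. The first two assertions thus follow from Theorems \ref{vv} and \ref{crystal}. For separated parameters, every nonempty triple admits some $\te_i$ by Proposition \ref{signature}. Both labellings are compatible with the $\eps_i$ and the maximal powers of the $\te_i$, so they agree by induction on $n$.
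\end{proof}

\bigskip

\noindent\textbf{Remark:} Two questions are left unanswered when the parameters are not separated. We have no non recursive description of the triples in Corollary \ref{branching}, and the central characters which meet $\pm\Gamma$ are not treated. Lemma \ref{finite} is not available in that case.

\end{document}
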